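\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathcal R^\perp}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Partial regularity for SQG without energy inequalities]{Partial regularity for the supercritical surface quasigeostrophic equation without energy inequalities}
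\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the SQG equation with dissipation $(-\Delta)^\alpha$, $\alpha<\frac12$, and show that partial regularity requires no energy inequality, local or global. Every bounded distributional solution in the energy class is smooth in space outside a closed subset of spacetime of dimension at most $\max\{5-6\alpha,\frac1\alpha+\frac{2-4\alpha}{5-4\alpha}\}$. For $\alpha>\frac5{12}$ this set is null for the Hausdorff measure with gauge $r^{5-6\alpha}\log\frac1r$. The proof localizes the conservation of the Hamiltonian in space and in frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\alpha\in(0,\frac12)$ and $\Lambda=(-\Delta)^{1/2}$. The supercritical surface quasigeostrophic (SQG) equation for a scalar $\theta:\R^2\times(0,T)\to\R$ is
\begin{equation}\label{eq:SQG}
\begin{cases}
\partial_t\theta+\dv(u\theta)+\Lambda^{2\alpha}\theta=0,\\
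u=\Rp\theta=\nabla^\perp\Lambda^{-1}\theta .
\end{cases}
\end{equation}
It is invariant under the scaling
\begin{equation}\label{eq:scaling}
\theta(x,t)\mapsto\rho^{2\alpha-1}\theta(\rho x,\rho^{2\alpha}t).
\end{equation}
By a \emph{weak solution} we mean a distributional solution in $L^2_{loc}((0,T);H^\alpha(\R^2))$. No energy inequality is part of this definition. A point is \emph{regular} if all spatial derivatives of $\theta$ are bounded in a spacetime neighbourhood of it. The remaining points form the relatively closed set $\Sing\theta$.

\subsection{Main result}
Set
\[
d(\alpha):=\begin{cases}
5-6\alpha&\text{if }\alpha\ge\frac5{12},\\[1mm]
\dfrac1\alpha+\dfrac{2-4\alpha}{5-4\alpha}&\text{if }\alpha\le\frac5{12},
\end{cases}
\qquad\qquad
\alpha_*:=\frac{17-\sqrt{129}}{16}=0.3526\ldots
\]
Then $d(\alpha)<3$ exactly when $\alpha>\alpha_*$. We write $\mathcal H^d_{\log}$ for the Euclidean Hausdorff measure with gauge $r^d\log\frac1r$.

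\begin{theorem}\label{thm:main}
Let $\alpha\in(\alpha_*,\frac12)$ and $0<T\le\infty$. Let $\theta\in L^\infty((0,T);L^2)\cap L^2((0,T);\dot H^\alpha)$ be any weak solution of \eqref{eq:SQG} which is bounded on $\R^2\times J$ for every closed interval $J\subset(0,T)$. Then:
\begin{itemize}
\item[(i)] for every such $J$, the set $\Sing\theta\cap(\R^2\times J)$ is compact and has upper box-counting dimension at most $d(\alpha)$; in particular $\dim_{\mathcal H}\Sing\theta\le d(\alpha)$;
\item[(ii)] if $\alpha>\frac5{12}$, then $\mathcal H^{5-6\alpha}_{\log}(\Sing\theta)=0$.
\end{itemize}
\end{theorem}

Closed intervals include the half-lines $[t,\infty)$ when $T=\infty$.

\begin{remark}
For each $\theta_0\in L^2(\R^2)$, the vanishing viscosity method gives a global Leray--Hopf solution with $\norm{\theta(t)}_{L^\infty}\le Ct^{-1/(2\alpha)}\norm{\theta_0}_{L^2}$; see \cite[Theorem 3.6 and Appendix C]{CH1}. Theorem~\ref{thm:main} applies to it, and therefore yields a partially regular solution for every $L^2$ datum.
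\end{remark}

For regularity almost everywhere, a finite integrability exponent is enough.

\begin{theorem}\label{thm:Lp}
Let $\alpha\in(\frac5{12},\frac12)$ and $\frac{1+\alpha}\alpha<p<\infty$. Let $\theta\in L^p_{loc}((0,T);L^p(\R^2))$ be any weak solution of \eqref{eq:SQG}. Then for almost every $t$ the set $\{x:(x,t)\in\Sing\theta\}$ is compact and $\mathcal H^{4-6\alpha}_{\log}$-null. In particular, almost every point of spacetime is regular.
\end{theorem}

The critical equation $\alpha=\frac12$ is globally regular \cite{CV,KNV}. For $\alpha<\frac12$, H\"older continuity with an exponent above $1-2\alpha$ implies smoothness \cite{CW1}. Partial regularity in this range is due to Colombo and Haffter. In \cite{CH1} they bounded the Hausdorff and box-counting dimensions of the singular set by
\[
\frac1{2\alpha}\Big(\frac{1+\alpha}\alpha(1-2\alpha)+2\Big),\qquad\alpha>\frac{1+\sqrt{33}}{16}=0.4215\ldots,
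\]
and conjectured that $\frac{2-2\alpha}\alpha$ is the optimal bound. In \cite{CH2} they lowered the Hausdorff bound to $\frac1{2\alpha^2}$ for $\alpha>1/\sqrt6=0.4082\ldots$, and left open whether the box-counting bound can be improved. Throughout our range,
\[
d(\alpha)<\frac{2-2\alpha}\alpha<\frac1{2\alpha^2}.
\]

The main point of Theorems~\ref{thm:main} and~\ref{thm:Lp}, however, is the class of solutions. Like the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, the results of \cite{CH1,CH2} concern \emph{suitable} solutions. These satisfy the global energy inequalities and a local energy inequality for $|\theta-M|^q$, for all $q\ge2$ and all $M\in\R$. Bounded weak solutions are not known to satisfy any of these inequalities. The usual commutator arguments require half a derivative in $L^2$ (see for instance \cite{Dai}), and only $\alpha<\frac12$ derivatives are available.

For the hyperdissipative Navier--Stokes equations, O\.za\'nski \cite{Oz}, building on Katz and Pavlovi\'c \cite{KP}, estimated the spatial singular set of Leray--Hopf solutions without assuming suitability. Those solutions are known beforehand to be smooth on an open set of times of full measure. No such fact is known for \eqref{eq:SQG}.

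\subsection{An $\eps$-regularity theorem}
Both results come from a regularity criterion at one spatial scale. We state its simplest form here; the full version is Theorem~\ref{thm:iter}. Fix an even, nonnegative $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and put $u_\rho:=\rho^{-2}\eta(\cdot/\rho)*u$. For $z=(x,t)$, let $X_\rho(\cdot\,;z)$ be the trajectory of $u_\rho$ which passes through $x$ at time $t$. Set
\[
D_\alpha\theta(y,t)^2:=\int_{\R^2}\frac{|\theta(y,t)-\theta(y',t)|^2}{|y-y'|^{2+2\alpha}}\,dy'.
\]

\begin{theorem}\label{thm:ereg}
Let $\alpha$, $p$ and $\theta$ be as in Theorem~\ref{thm:Lp}. There is $\eps=\eps(\alpha,p)>0$ with the following property. If $z=(x,t)$, $[t-\rho^{2\alpha},t+\rho^{2\alpha}]\subset(0,T)$ and
\begin{equation}\label{eq:crit}
\sup_{0<\tau\le\rho^{2\alpha}}\ \frac1{\tau\rho^{4-6\alpha}}\int_{t-\tau}^{t+\tau}\int_{B_{3\rho}(X_\rho(t';z))}D_\alpha\theta(y,t')^2\,dy\,dt'\le\eps,
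\end{equation}
then every point of $B_\rho(x)\times\{t\}$ is regular.
\end{theorem}

Condition \eqref{eq:crit} is invariant under \eqref{eq:scaling} and is quadratic in $\theta$. The size of the $L^p$ norm does not enter it. The proof has three ingredients.
\begin{itemize}
\item We use the Hamiltonian $\int\theta\Lambda^{-1}\theta$ in place of the energy. Isett and Vicol \cite{IV} observed that it is conserved by every $L^3$ weak solution of the inviscid equation. For the same reason, a version localized to a ball and to high frequencies obeys an exact identity (Lemma~\ref{lem:identity}). The idea of combining spatial and frequency cutoffs is taken from \cite{KP,Oz}.
\item The Hamiltonian and its dissipation control only Sobolev norms of negative order, so they cannot bound the cubic flux created by the spatial cutoff. We estimate this flux in two ways. One uses the $L^2H^\alpha$ norm on time intervals which shrink as the frequency grows. The other uses the $L^p$ norm and gains a power of the frequency. We apply the first until the second takes over. Thus the $L^p$ norm affects only the duration of the regular neighbourhood.
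\item We work in the frame of the mollified flow, as in \cite{CV,CW2,CH1}. Following Vasseur \cite{Va} (see also Yang \cite{Ya}), we use the incompressibility of this flow to measure the set where the criterion fails. The resulting bounds are summable over dyadic scales. The logarithm then comes from the pigeonhole principle, which Lei and Ren \cite{LR} used for a similar purpose for the Navier--Stokes equations.
\end{itemize}

\subsection{What remains open}
The natural goal is the bound $5-6\alpha$ for every weak solution in the energy class and every $\alpha>\frac13$. We fall short of it in two respects.

First, we need more integrability than the energy class provides. That class embeds only in $L^{2+2\alpha}$, and below $L^3$ the conservation of the Hamiltonian can fail for the inviscid equation \cite{HL}. We keep boundedness as an explicit hypothesis because its proof for Leray--Hopf solutions uses additional level set inequalities, as explained in \cite[Section 3.3]{CH2}.

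Second, $d(\alpha)>5-6\alpha$ for $\alpha<\frac5{12}$. Here is a heuristic explanation of this threshold, which is not used below. A structure of size $r\ll1$ and amplitude $r^{-2\alpha}$ can cross the unit ball before it is damped. It dissipates energy $r^{2-4\alpha}$ and carries Hamiltonian $r^{3-4\alpha}$. The Hamiltonian balance does not prevent it from then spreading to the scale $R$ given by $R^{5-4\alpha}=r^{3-4\alpha}$, where it has critical size and survives for a time $R^{2\alpha}$. Condition \eqref{eq:crit} detects it only if $r^{2-4\alpha}\gtrsim R^{2\alpha}$, that is, if $\alpha\ge\frac5{12}$.

We do not claim that $d(\alpha)$ is sharp, and we do not prove the version of the conjecture in \cite{CH1} which concerns the parabolic Hausdorff dimension.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects notation and two elementary estimates. Section~\ref{sec:ham} contains the local Hamiltonian identity. In Section~\ref{sec:decay} we deduce a decay estimate for high frequencies, which we iterate in Section~\ref{sec:iter}. Theorem~\ref{thm:ereg} is proved in Section~\ref{sec:ereg}, and Theorems~\ref{thm:main} and~\ref{thm:Lp} in Section~\ref{sec:dim}.

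\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $\alpha\in(\frac14,\frac12)$ and $h:=1-2\alpha$. All functions are real valued, $\langle\cdot,\cdot\rangle$ is the $L^2(\R^2)$ pairing, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $\lambda>0$ let $P_\lambda$ be the multiplier with symbol $\chi(\xi/\lambda)$, and set
\[
Q_\lambda:=1-P_\lambda,\qquad K_\lambda:=\Lambda^{-1}Q_\lambda,\qquad\text{so that}\qquad\Rp=\Rp P_\lambda+\nabla^\perp K_\lambda .
\]
We write $\Pi_\lambda$ for the sharp projection onto the frequencies $|\xi|\ge\lambda$.

\subsection{Singular points}
Near a regular point, the equation shows that all spatial derivatives of $\theta$ are continuous in spacetime. We make no claim about higher time derivatives. In \cite[Lemma B.1]{CH1} and \cite[Section 3.4]{CH2}, a point is recognized as regular once $\theta\in L^\infty_tC^\delta_x$ nearby for some $\delta>1-2\alpha$. Our regular points have this property, so our estimates apply to the singular sets of those papers.

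\subsection{Symbolic calculus}
An operator has \emph{order} $r$ if it is pseudodifferential with symbol in $S^r_{1,0}$. We use the following standard facts \cite[Chapter VI]{St}. An operator of order $r$ maps $H^{\sigma+r}$ to $H^\sigma$, and one of order $0$ is bounded on $L^q$ for $1<q<\infty$. Orders add under composition. Taking the commutator with multiplication by $\phi\in C_b^\infty$ lowers the order by one. Each bound involves only finitely many seminorms of the symbols and of $\phi$.

Uniformly in $\lambda\ge1$, the operators $P_\lambda$ and $Q_\lambda$ have order $0$ and $K_\lambda$ has order $-1$. Splitting $\Lambda^{2\alpha}=\Lambda^{2\alpha}P_1+\Lambda^{2\alpha}Q_1$ shows that $[\Lambda^{2\alpha},\phi]$ is bounded on every $H^\sigma$.

We also use the embeddings $H^{1/4}\subset L^{8/3}$ and $H^{1/2}\subset L^4$, and the fact that multiplication by a $W^{1,\infty}$ function is bounded on $H^{\pm1/2}$. Finally, the decomposition $\phi w=\phi\,Q_\lambda w+Q_\lambda\phi\,P_\lambda w+P_\lambda\phi\,P_\lambda w$ gives, for $\lambda\ge1$ and every integer $N\ge0$,
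\begin{equation}\label{eq:product}
\norm{\Pi_{2\lambda}(\phi w)}_{H^{-1/2}}\le C_N\norm\phi_{C^{N+1}}\big(\norm{Q_\lambda w}_{H^{-1/2}}+\lambda^{-N}\norm w_{H^{-1/2}}\big).
\end{equation}

\subsection{A commutator estimate}
Since the Riesz kernel is odd, the nonlinearity in \eqref{eq:SQG} is a commutator. This observation goes back to Resnick \cite{Re}; see also \cite{Ma,IM}. We need it in the following form.

\begin{lemma}\label{lem:comm}
Let $2\le p\le\infty$, $0\le\kappa<1$ and $\lambda\ge1$, and let $\mathcal T$ be a component of $\nabla K_\lambda$. For $F\in L^\infty$ and $w\in L^2$,
\[
\Big|\int F\,w\,\mathcal Tw\,dx\Big|\le C\,\Big(\sup_{\mu\ge1}\mu^{-\kappa}\norm{P_\mu\nabla F}_{L^p}\Big)\,\norm w_{H^{\frac1p+\frac{\kappa-1}2}}^2,
\]
with $C$ independent of $\lambda$. In particular, the left side is at most $C\norm{\nabla F}_{L^\infty}\norm w^2_{H^{-1/2}}$.
\end{lemma}

\begin{proof}
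Write $w=\sum w_\mu$ over dyadic $\mu\ge1$, where $w_1=P_1w$ and $w_\mu=(P_\mu-P_{\mu/2})w$ for $\mu\geq2$. Define $q$ by $\frac2q+\frac1p=1$. By Bernstein's inequality,
\[
\norm{w_\mu}_{L^q}+\norm{\mathcal Tw_\mu}_{L^q}\le C\mu^{1/p}\norm{w_\mu}_{L^2}.
\]
For $\mu'\le\mu$ put $\Gamma=\int F\,(w_\mu\mathcal Tw_{\mu'}+w_{\mu'}\mathcal Tw_\mu)$. In this integral $F$ may be replaced by $\tilde F=P_{4\mu}F$. We claim that
\begin{equation}\label{eq:pair}
|\Gamma|\le C\mu^{-1}\norm{\nabla\tilde F}_{L^p}(\mu\mu')^{1/p}\norm{w_\mu}_{L^2}\norm{w_{\mu'}}_{L^2}.
\end{equation}

If $\mu'\le\mu/8$, both products have spectrum in $|\xi|\ge\mu/8$. We may then replace $\tilde F$ by $Q_{\mu/8}\tilde F$, whose $L^p$ norm is at most $C\mu^{-1}\norm{\nabla\tilde F}_{L^p}$. H\"older's inequality gives \eqref{eq:pair}.

If $\mu'>\mu/8$, only the values of the symbol of $\mathcal T$ on $\mu/16\le|\xi|\le\mu$ matter, because this symbol vanishes on $B_{1/2}$. After cutting it off smoothly and evenly near this annulus, $\mathcal T$ becomes convolution with an odd kernel $k_\mu$ satisfying $\int|y||k_\mu(y)|\,dy\le C\mu^{-1}$. Hence
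\[
\Gamma=\iint k_\mu(x-y)\big(\tilde F(x)-\tilde F(y)\big)w_\mu(x)w_{\mu'}(y)\,dx\,dy,
\]
and \eqref{eq:pair} follows from $\norm{\tilde F-\tilde F(\cdot-y)}_{L^p}\le|y|\norm{\nabla\tilde F}_{L^p}$.

Put $b_\mu=\mu^{1/p+(\kappa-1)/2}\norm{w_\mu}_{L^2}$. By \eqref{eq:pair}, $|\Gamma|$ is at most $C(\mu'/\mu)^{(1-\kappa)/2}b_\mu b_{\mu'}$ times the supremum in the statement. Summing over $\mu'\le\mu$ proves the lemma.
\end{proof}

\subsection{The dissipation at a given scale}
Let $s\in(\frac14,\alpha)$, to be fixed in Section~\ref{sec:iter}. Put $\omega(y):=\min\{|y|^{-2-2s},|y|^{-3}\}$ and
\begin{equation}\label{eq:g}
g_\rho(x,t):=\rho^{-2h}\int_{B_3}\int_{\R^2}|\theta(x+\rho y,t)-\theta(x+\rho y',t)|^2\,\omega(y-y')\,dy'\,dy .
\end{equation}

\begin{lemma}\label{lem:g}
For almost every $t$ and every $x$,
\[
g_\rho(x,t)\le\rho^{6\alpha-4}\int_{B_{3\rho}(x)}D_\alpha\theta(y,t)^2\,dy,
\qquad
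\sum_{\rho\in2^{\mathbb Z}}\rho^{2-6\alpha}\norm{g_\rho(\cdot,t)}_{L^1}\le C\norm{\theta(t)}_{\dot H^\alpha}^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\omega(y)\le|y|^{-2-2\alpha}$. For the second, Fubini's theorem gives
\[
\rho^{2-6\alpha}\norm{g_\rho(\cdot,t)}_{L^1}=|B_3|\int\frac{\norm{\theta(\cdot+y,t)-\theta(\cdot,t)}_{L^2}^2}{|y|^{2+2\alpha}}\min\Big\{\Big(\frac{|y|}\rho\Big)^{2\alpha-2s},\Big(\frac{|y|}\rho\Big)^{2\alpha-1}\Big\}\,dy .
\]
Since $2s<2\alpha<1$, the sum of the minimum over dyadic $\rho$ is bounded uniformly in $y$.
\end{proof}

\section{The local Hamiltonian identity}\label{sec:ham}

In Sections~\ref{sec:ham}--\ref{sec:iter} we work at unit scale, in a frame which moves with the mean velocity.

\begin{definition}
A \emph{centered solution} is a function $\theta\in L^2((-1,1);H^\alpha)\cap L^3(\R^2\times(-1,1))$ which solves, in the sense of distributions,
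\begin{equation}\label{eq:centered}
\partial_t\theta+\dv\big((u-\bar u)\theta\big)+\Lambda^{2\alpha}\theta=0,\qquad u=\Rp\theta,\qquad\bar u(t):=\int\eta\,u(\cdot,t)\,dx .
\end{equation}
For such a function we write $g(t):=g_1(0,t)$, $\bar\theta(t):=\int\eta\,\theta(\cdot,t)\,dx$ and $\Theta:=\theta-\bar\theta$.
\end{definition}

\subsection{Localization of the equation}
For $n\ge0$ let $r_n=4^{-n-1}$. Choose $\phi_n\in C_c^\infty(B_{1+4r_n})$ with $0\le\phi_n\le1$, $\phi_n=1$ on $B_{1+2r_n}$ and $\norm{\phi_n}_{C^N}\le C_Nr_n^{-N}$. Set
\[
w_n:=\phi_n\Theta,\qquad\text{so that}\qquad w_n=\phi_nw_j\quad\text{for }j<n .
\]
We write $X\lesssim_nY$ if $X\le C^{n+1}Y$. Here $C$ may depend on the fixed exponents, including an arbitrary order $N$ when one appears. It does not depend on $n$, on the frequency parameters, on the time intervals or on the solution. For example, $\norm{\phi_n}_{C^N}\lesssim_n1$.

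\begin{lemma}\label{lem:loc}
Let $\theta$ be a centered solution and $n\ge0$. There are $v_n$ and $f_n$, supported in $B_2$, such that $U_n:=\Rp w_n+v_n$ equals $u-\bar u$ near $\supp\phi_{n+1}$ and
\begin{equation}\label{eq:local}
\partial_tw_{n+1}+\phi_{n+1}\dv(U_nw_n)+\phi_{n+1}\Lambda^{2\alpha}w_n=f_n .
\end{equation}
For every $N$ and almost every $t$,
\begin{equation}\label{eq:vf}
\norm{w_n}_{H^s}+\norm{v_n}_{H^N}\lesssim_ng^{1/2},\qquad\norm{f_n}_{H^N}\lesssim_ng^{1/2}+g .
\end{equation}
Moreover, $\bar\theta$ is bounded and $f_n\in L^{3/2}((-1,1);L^2)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $|\Theta(y')|^2\le C\int_{B_1}|\theta(y')-\theta(y)|^2\,dy$. Also $\omega(y-y')\ge c\langle y'\rangle^{-3}$ for $y\in B_1$. Hence
\[
\norm\Theta_{H^s(B_3)}^2+\int|\Theta|^2\langle y\rangle^{-3}\,dy\le Cg,
\]
which gives the bound for $w_n$. Since $\alpha>\frac14$, the Cauchy--Schwarz inequality also gives
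\begin{equation}\label{eq:tail}
\int|\Theta|\langle y\rangle^{-2-2\alpha}\,dy\le Cg^{1/2}.
\end{equation}

Let $\Omega$ be the kernel of $\Rp$ and put $\tilde v=u-\bar u-\Rp w_n$. The function $\theta-w_n=\bar\theta+(1-\phi_n)\Theta$ is constant on $B_{1+2r_n}$. Thus, for $x\in B_{1+3r_n/2}$ and $N\ge1$,
\[
\nabla^N\tilde v(x)=\int\nabla^N\Omega(x-y)\,(1-\phi_n(y))\Theta(y)\,dy .
\]
To justify this formula, subtract $\bar\theta\chi(\cdot/R)$ from $\theta-w_n$ and let $R\to\infty$. By \eqref{eq:tail}, $|\nabla^N\tilde v|\lesssim_ng^{1/2}$ on this ball. The same bound holds for $\tilde v$ itself, because $\int\eta\tilde v=-\int\eta\,\Rp w_n$. Take $v_n=\zeta\tilde v$, where $\zeta\in C_c^\infty(B_{1+3r_n/2})$ equals $1$ on $B_{1+r_n}$ and $\norm\zeta_{C^N}\lesssim_n1$. This gives the bound for $v_n$. The case $n=0$ also shows that $\norm{u-\bar u}_{L^2(B_1)}\le Cg^{1/2}$.

Testing \eqref{eq:centered} with $\eta$ gives
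\[
\bar\theta'=\int\nabla\eta\cdot(u-\bar u)\,\Theta\,dx-\int\Theta\,\Lambda^{2\alpha}\eta\,dx .
\]
Hence $|\bar\theta'|\le C(g+g^{1/2})$. Since $\theta,u\in L^3$, we also have $\bar\theta'\in L^{3/2}(-1,1)$. Multiplying \eqref{eq:centered} by $\phi_{n+1}$, we obtain \eqref{eq:local} with
\[
f_n=-\phi_{n+1}\bar\theta'-\phi_{n+1}\Lambda^{2\alpha}\big((1-\phi_n)\Theta\big).
\]
The supports of $\phi_{n+1}$ and $1-\phi_n$ are at distance at least $r_n$. By the kernel representation of $\Lambda^{2\alpha}$ and \eqref{eq:tail}, the $H^N$ norm of the last term is $\lesssim_ng^{1/2}$.
\end{proof}

\subsection{The identity}
Given $n\ge0$ and $\lambda\ge1$, we abbreviate
\begin{equation}\label{eq:abbr}
\phi=\phi_{n+1},\quad\vartheta=w_n,\quad w=w_{n+1}=\phi\vartheta,\quad v=v_n,\quad f=f_n,\quad K=K_\lambda,\quad V=v+\Rp P_\lambda\vartheta .
\end{equation}
Thus $U_n=V+\nabla^\perp K\vartheta$. We also introduce the vector valued operator
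\begin{equation}\label{eq:A}
A\vartheta:=\nabla\big(\phi K(\phi\vartheta)\big)-\phi^2\nabla K\vartheta=(\nabla\phi)K(\phi\vartheta)+\phi[\nabla K,\phi]\vartheta .
\end{equation}
It has order $-1$, uniformly in $\lambda$.

\begin{lemma}\label{lem:identity}
For every centered solution, $H(t):=\langle Kw,w\rangle$ agrees almost everywhere with an absolutely continuous function on $[-1,1]$, and
\begin{equation}\label{eq:identity}
\tfrac12H'+\langle K\Lambda^{2\alpha}w,w\rangle=I_1+I_2+I_3+I_4+I_5,
\end{equation}
where
\begin{gather*}
I_1=\langle[\Lambda^{2\alpha},\phi]\vartheta,K(\phi\vartheta)\rangle,\qquad
I_2=\int\vartheta\,(V\cdot\nabla\phi)\,K(\phi\vartheta),\qquad
I_3=\int\phi\vartheta\,V\cdot\nabla K(\phi\vartheta),\\
I_4=\int\vartheta\,\nabla^\perp K\vartheta\cdot A\vartheta,\qquad
I_5=\langle f,K(\phi\vartheta)\rangle .
\end{gather*}
\end{lemma}

\begin{proof}
Both $u-\bar u$ and $\Theta$ lie in $L^3(B_2\times(-1,1))$. By Lemma~\ref{lem:loc},
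\[
\partial_tw\in L^{3/2}_tW^{-1,3/2}_x+L^2_tH^{-1}_x+L^{3/2}_tL^2_x .
\]
Since $w\in L^3$ has compact support in space, $Kw\in L^3_tW^{1,3}_x\cap L^3_tH^1_x$. We may therefore mollify in space, differentiate $\langle Kw,w\rangle$, and remove the mollification with convergence in $L^1_t$. This gives $\frac12H'=\langle\partial_tw,Kw\rangle$. By \eqref{eq:local},
\[
\tfrac12H'+\langle K\Lambda^{2\alpha}w,w\rangle=I_1+I_5+\int\vartheta\,(V+\nabla^\perp K\vartheta)\cdot\nabla(\phi Kw).
\]
The part containing $V$ is $I_2+I_3$. The remaining part is $I_4$, because $\nabla^\perp K\vartheta\cdot\phi^2\nabla K\vartheta=0$ pointwise.
\end{proof}

\subsection{A bound uniform in time}
The $L^3$ norm was needed only to justify \eqref{eq:identity}. It does not appear in the next estimate.

\begin{lemma}\label{lem:first}
There is $\eps_0=\eps_0(\alpha,s)\in(0,1)$ such that every centered solution with $\int_{-1}^1g\le\eps\le\eps_0$ satisfies
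\[
\norm{w_n}_{L^\infty((-1,1);H^{-1/2})}\lesssim_n\eps^{1/2}\qquad\text{for all }n\ge2 .
\]
\end{lemma}

\begin{proof}
Since $s>\frac14$, we have $\norm{U_0w_0}_{H^{-1/2}}\le C\norm{U_0w_0}_{L^{4/3}}\le Cg$. By \eqref{eq:local}, $\norm{\partial_tw_1}_{H^{-3/2}}\le C(g+g^{1/2})$. Together with $\norm{w_1}_{L^2}\le Cg^{1/2}$, this yields
\begin{equation}\label{eq:weakbound}
\norm{w_1}_{L^\infty H^{-3/2}}+\norm{w_2}_{L^\infty H^{-3/2}}\le C\eps^{1/2}.
\end{equation}

Apply Lemma~\ref{lem:identity} with $n=1$ and $\lambda=1$, and put $Y^2=\eps+\max H<\infty$. The frequencies $|\xi|\le1$ of $w$ are controlled by \eqref{eq:weakbound}, so $\norm w_{H^{-1/2}}\le CY$. Rewrite \eqref{eq:A} as
\[
A\vartheta=(\nabla\phi)Kw+[\nabla K,\phi]w+[\phi,[\nabla K,\phi]]\vartheta .
\]
The double commutator has order $-2$, so \eqref{eq:weakbound} gives $\norm{A\vartheta}_{H^{1/2}}\le CY$. Consequently
\[
|I_4|\le\norm\vartheta_{L^{8/3}}\norm{\nabla K\vartheta}_{L^{8/3}}\norm{A\vartheta}_{L^4}\le CgY .
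\]
We also have $\norm V_{W^{1,\infty}}\le Cg^{1/2}$. Using Lemma~\ref{lem:comm} for $I_3$, we find
\[
|I_1|+|I_2|+|I_5|\le C(g^{1/2}+g)Y,\qquad|I_3|\le Cg^{1/2}Y^2 .
\]
The dissipative term in \eqref{eq:identity} lies between $0$ and $C\norm w_{L^2}^2\le Cg$, and $H\le Cg$ almost everywhere. We integrate \eqref{eq:identity} in both directions from a time at which $H\le C\eps$, and obtain
\[
Y^2\le C\big(\eps+\eps^{1/2}Y+\eps^{1/2}Y^2\big).
\]
If $\eps_0$ is small, then $Y\le C\eps^{1/2}$. This proves the case $n=2$. The other cases follow from $w_n=\phi_nw_2$.
\end{proof}

\section{Decay of the excess}\label{sec:decay}

Fix $p\in(\frac{1+\alpha}\alpha,\infty)$ and set
\begin{equation}\label{eq:kappanu}
\kappa:=2\alpha-\frac{2+2\alpha}p\in(0,1),\qquad\nu:=\frac{3-4\alpha}{2+4s-4\alpha}\in\Big(\frac12,1\Big).
\end{equation}
With $p'$ the exponent conjugate to $p$, these numbers satisfy
\begin{equation}\label{eq:interp}
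\frac1p+\frac\kappa2=\frac\alpha{p'},\qquad(1-\nu)\Big(\alpha-\frac12\Big)+\nu s=\frac14 .
\end{equation}
For an interval $J\subset(-1,1)$ we define the \emph{excess} above frequency $\lambda$, and a bound for the strain below that frequency:
\begin{align*}
E_n(\lambda,J)&:=\norm{Q_\lambda w_n}_{L^\infty(J;H^{-1/2})}+\norm{Q_\lambda w_n}_{L^2(J;H^{\alpha-1/2})},\\
S_n(\lambda,J)&:=\esssup_{t\in J}\int_{|\xi|\le\lambda}\langle\xi\rangle\,|\widehat{w_n}(\xi,t)|\,d\xi .
\end{align*}

\begin{prop}[Excess decay]\label{prop:decay}
Let $\theta$ be a centered solution with $\int_{-1}^1g\le\eps_0$ and $M:=\norm\theta_{L^p(B_2\times(-1,1))}<\infty$. Let $n\ge2$ and $\lambda\ge128$. Let $J=(-\tau,\tau)$ and $J'=(-\tau',\tau')$, where $0<\tau'<\tau\le1$ and $\tau-\tau'\ge1/\lambda$. Put
\[
e:=E_n(\lambda/16,J),\qquad S:=S_n(\lambda,J),\qquad G:=\int_Jg\,dt .
\]
Then, for every $N\ge1$,
\begin{equation}\label{eq:decay}
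E_{n+1}(\lambda,J')^2\lesssim_n\Big(\frac{(\tau-\tau')^{-1}+S}{\lambda^{2\alpha}}+\lambda^{-\alpha}\Big)e^2+\min\big\{G^\nu e^{3-2\nu},\ M^{1-\frac{2\kappa}3}e^{2+\frac{2\kappa}3}\big\}+\lambda^{-N}.
\end{equation}
\end{prop}

\begin{proof}
We use the notation \eqref{eq:abbr} and estimate the right side of \eqref{eq:identity} in $L^1(J)$.

\smallskip
\textit{Step 1: We replace the smooth coefficients by their low frequency parts.}
By the symbolic calculus and Lemma~\ref{lem:comm}, there is a fixed integer $k$ such that, for arbitrary smooth $\phi$, $v$ and $f$,
\begin{align*}
|I_1|&\le C\norm\phi_{C^k}^2\norm\vartheta_{H^{-1/2}}^2,&
|I_2|+|I_3|&\le C\norm\phi_{C^k}^2\norm V_{W^{1,\infty}}\norm\vartheta_{H^{-1/2}}^2,\\
|I_4|&\le C\norm\phi_{C^k}^2\norm\vartheta_{H^{1/4}}^2\norm\vartheta_{H^{-1/2}},&
|I_5|&\le C\norm\phi_{C^k}\norm f_{L^2}\norm\vartheta_{H^{-1/2}}.
\end{align*}
The terms $I_1,\dots,I_4$ are quadratic forms in $\phi$, so the same bounds hold for their polarizations. The terms $I_2$ and $I_3$ are linear in $V$, and $I_5$ is bilinear in $(\phi,f)$.

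Let $\phi^\flat$, $v^\flat$, $f^\flat$ be the images of $\phi$, $v$, $f$ under $P_{\lambda/128}$. They obey the same bounds as $\phi$, $v$, $f$. By \eqref{eq:vf},
\[
\norm{\phi-\phi^\flat}_{C^k}+\norm{v-v^\flat}_{L^1W^{1,\infty}}+\norm{f-f^\flat}_{L^1L^2}\lesssim_n\lambda^{-N-3}.
\]
By Lemma~\ref{lem:first} and \eqref{eq:vf}, $\norm\vartheta_{L^\infty H^{-1/2}}+\norm\vartheta_{L^2H^{1/4}}\lesssim_n1$, and hence $\norm V_{L^1W^{1,\infty}}\lesssim_n\lambda^{5/2}$. Replacing $(\phi,v,f)$ by $(\phi^\flat,v^\flat,f^\flat)$ in $I_1,\dots,I_5$ therefore produces an error $\lesssim_n\lambda^{-N}$ in $L^1(J)$. In Steps 2 and 3 this replacement has been made, also inside $V$ and $A$, and we drop the symbol $\flat$.

\smallskip
\textit{Step 2: The terms which are quadratic in the high frequencies.}
Split
\[
\vartheta=L+Z,\qquad L:=P_{\lambda/16}\vartheta,\qquad Z:=Q_{\lambda/16}\vartheta .
\]
Since $Z$ has spectrum in $|\xi|\ge\lambda/32$,
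\begin{equation}\label{eq:Z}
\norm Z_{L^\infty(J;H^{-1/2})}\le e,\qquad\norm Z_{L^2(J;H^{-1/2})}\le C\lambda^{-\alpha}e .
\end{equation}
For almost every $t\in J$ we have $\norm L_{W^{1,\infty}}\le CS$ and $\norm V_{W^{1,\infty}}\lesssim_nS+g^{1/2}$.

The symbol of $K$ vanishes for $|\xi|\le\lambda/2$. Hence
\[
KL=K(\phi L)=K[\Lambda^{2\alpha},\phi]L=Kf=0,\qquad AL=0 .
\]
It follows that $I_5=0$ and $|I_1|\lesssim_n\norm Z_{H^{-1/2}}^2$. With $\psi:=\phi K(\phi Z)$, we have
\[
I_2+I_3=\int Z\,V\cdot\nabla\psi+\int L\,V\cdot\nabla\psi .
\]
The first integral is $I_2+I_3$ with $Z$ in place of $\vartheta$ and with $V$ unchanged. By Step 1 its modulus is $\lesssim_n(S+g^{1/2})\norm Z_{H^{-1/2}}^2$.

In the second integral, $\psi$ has spectrum in $|\xi|\ge63\lambda/128$, while $L\,P_{\lambda/4}V$ has spectrum in $|\xi|\le40\lambda/128$. We may thus replace $V$ by $Q_{\lambda/4}V=\Rp Q_{\lambda/4}P_\lambda Z$, which is divergence free. Integrating by parts,
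\[
\Big|\int L\,V\cdot\nabla\psi\Big|\le\norm{\nabla L}_{L^\infty}\norm{Q_{\lambda/4}V}_{L^2}\norm\psi_{L^2}\lesssim_nS\cdot\lambda^{1/2}\norm Z_{H^{-1/2}}\cdot\lambda^{-1/2}\norm Z_{H^{-1/2}}.
\]
Finally,
\[
I_4=\int L\,\nabla^\perp KZ\cdot AZ+\Phi,\qquad\Phi:=\int Z\,\nabla^\perp KZ\cdot AZ .
\]
The first integral here is bounded by $\norm{\nabla KZ}_{H^{-1/2}}\norm{L\,AZ}_{H^{1/2}}\lesssim_nS\norm Z_{H^{-1/2}}^2$. By \eqref{eq:Z} and $G\le1$, all the terms other than $\Phi$ have $L^1(J)$ norm
\begin{equation}\label{eq:quadratic}
\lesssim_n\int_J(1+S+g^{1/2})\norm Z_{H^{-1/2}}^2\,dt\le C\big(S\lambda^{-2\alpha}+\lambda^{-\alpha}\big)e^2 .
\end{equation}

\smallskip
\textit{Step 3: Two bounds for the cubic flux $\Phi$.}
By the Sobolev embeddings and \eqref{eq:interp},
\[
|\Phi|\lesssim_n\norm Z_{H^{1/4}}^2\norm Z_{H^{-1/2}}\le\norm Z_{H^s}^{2\nu}\norm Z_{H^{\alpha-1/2}}^{2-2\nu}\norm Z_{H^{-1/2}}.
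\]
Since $\norm Z_{H^s}^2\lesssim_ng$, H\"older's inequality in time gives
\begin{equation}\label{eq:flux1}
\int_J|\Phi|\,dt\lesssim_nG^\nu e^{3-2\nu}.
\end{equation}

For the second bound we apply Lemma~\ref{lem:comm} with $F$ a component of $AZ$. For almost every $t$, this function lies in $W^{1,p}\subset L^\infty$. Since $\nabla A$ has order $0$, Bernstein's inequality gives, for $\mu\ge1$,
\[
\norm{P_\mu\nabla AZ}_{L^p}\lesssim_n\min\big\{\norm Z_{L^p},\ \mu^{3/2}\norm Z_{H^{-1/2}}\big\}\le\mu^\kappa\norm Z_{L^p}^{1-\frac{2\kappa}3}e^{\frac{2\kappa}3}.
\]
By Lemma~\ref{lem:comm} and \eqref{eq:interp},
\[
|\Phi|\lesssim_n\norm Z_{L^p}^{1-\frac{2\kappa}3}e^{\frac{2\kappa}3}\norm Z^2_{H^{\alpha/p'-1/2}}
\le\norm Z_{L^p}^{1-\frac{2\kappa}3}e^{\frac{2\kappa}3}\norm Z_{H^{-1/2}}^{2/p}\norm Z_{H^{\alpha-1/2}}^{2/p'}.
\]
We have $\norm Z_{L^p(\R^2\times J)}\le CM$ and $|J|\le2$. H\"older's inequality with exponents $p$ and $p'$ gives
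\begin{equation}\label{eq:flux2}
\int_J|\Phi|\,dt\lesssim_nM^{1-\frac{2\kappa}3}e^{2+\frac{2\kappa}3}.
\end{equation}

\smallskip
\textit{Step 4: Conclusion.}
We return to the original cutoff $\phi$. Write $w=\phi^\flat L+\phi^\flat Z+(\phi-\phi^\flat)\vartheta$. Since $K(\phi^\flat L)=0$, we have $H\lesssim_n\norm Z_{H^{-1/2}}^2+\lambda^{-N-1}$. By \eqref{eq:Z} and $\tau-\tau'\ge1/\lambda$, there is $t_0\in(-\tau,-\tau')$ with
\[
H(t_0)\lesssim_n(\tau-\tau')^{-1}\lambda^{-2\alpha}e^2+\lambda^{-N}.
\]
The symbol of $Q_\lambda$ takes values in $[0,1]$, so
\[
\norm{Q_\lambda w}_{H^{-1/2}}^2\le CH,\qquad\norm{Q_\lambda w}_{H^{\alpha-1/2}}^2\le C\langle K\Lambda^{2\alpha}w,w\rangle .
\]
We integrate \eqref{eq:identity} from $t_0$ and use Step 1, \eqref{eq:quadratic}, \eqref{eq:flux1} and \eqref{eq:flux2}. This gives \eqref{eq:decay}.
\end{proof}

\section{Iteration of the excess decay}\label{sec:iter}

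With $\kappa$ as in \eqref{eq:kappanu}, put
\begin{equation}\label{eq:beta0}
\beta_0:=\frac{(1-2\alpha)(5-4\alpha)}{\alpha(3-4\alpha)},\qquad m_0(p):=\frac{\kappa(5-4\alpha)}{2\alpha(3-2\kappa)}.
\end{equation}
Then $\beta_0<1$ if and only if $\alpha>\frac5{12}$. Also $m_0(p)\to\frac{5-4\alpha}{3-4\alpha}>1$ as $p\to\infty$.

\begin{theorem}\label{thm:iter}
Let $\alpha\in(\frac14,\frac12)$, $p\in(\frac{1+\alpha}\alpha,\infty)$, $\beta>\beta_0$ and $0<m<m_0(p)$. There are $s\in(\frac14,\alpha)$ and $\eps>0$, depending only on these parameters, with the following property. Let $\theta$ be a centered solution and suppose that, for some $\tau_*\in(0,\frac12]$,
\begin{equation}\label{eq:hyp}
\norm\theta_{L^p(B_2\times(-1,1))}\le\tau_*^{-m}\qquad\text{and}\qquad\int_{-\tau}^\tau g\,dt\le\eps\tau^\beta\quad\text{for all }\tau\in[\tau_*,1].
\end{equation}
Then all spatial derivatives of $\theta$ are locally bounded in $B_1\times(-\tau_*,\tau_*)$.
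\end{theorem}

\begin{proof}
\textit{Step 1: Choice of the parameters.}
We choose $s<\alpha$ close to $\alpha$ and $\delta\in(0,\alpha)$ small, so that $a:=\frac52-2\alpha+2\delta<\frac52$ satisfies
\begin{align}
(2\nu-1)a+\delta&\le(2\alpha-\delta)\beta\nu,\label{eq:par1}\\
2\alpha m\big(1-\tfrac{2\kappa}3\big)+\delta&\le\tfrac{2\kappa}3\,a.\label{eq:par2}
\end{align}
This is possible by continuity. Indeed, for $s=\alpha$ and $\delta=0$ we have $\nu=\frac32-2\alpha$, and the strict forms of these inequalities are $\beta>\beta_0$ and $m<m_0(p)$.

Given $\lambda_2\ge128$, define for $n\ge2$
\[
\lambda_{n+1}:=\lambda_n^{1+\delta/10},\qquad\ell_n:=\lambda_n^{\delta-2\alpha},\qquad J_n:=(-\tau_*-\ell_n,\tau_*+\ell_n).
\]
We take $\lambda_2$ so large that $\ell_2\le\frac12$, $\ell_{n+1}\le\ell_n/2$ and $\lambda_{n+1}\ge32\lambda_n$. It will be enlarged once more in Step 3. None of the implicit constants below depends on $\lambda_2$ or on $\tau_*$. We claim that
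\begin{equation}\label{eq:claim}
E_n(\lambda_n,J_n)\le\lambda_n^{-a}\qquad\text{for all }n\ge2 .
\end{equation}
By Lemma~\ref{lem:first} and \eqref{eq:vf}, $E_2(\lambda_2,J_2)\le C\eps^{1/2}$ whenever $\eps\le\eps_0$. Once $\lambda_2$ is fixed, we choose $\eps\le\min\{\eps_0,\lambda_2^{-2a}\}$ so small that \eqref{eq:claim} holds for $n=2$.

\smallskip
\textit{Step 2: If \eqref{eq:claim} holds for the indices $2,\dots,n$, then}
\begin{equation}\label{eq:strain}
S_{n'}(\lambda_{n+1},J_n)\lesssim_{n'}\lambda_n^{2\alpha-\delta}\qquad\text{for every }n'\ge n .
\end{equation}
Let $2\le j\le n$. Either $w_{n'}=w_j$ or $w_{n'}=\phi_{n'}w_j$. By \eqref{eq:product} with $N=3$ and Lemma~\ref{lem:first},
\[
\norm{\Pi_{2\lambda_j}w_{n'}}_{L^\infty(J_n;H^{-1/2})}\lesssim_{n'}\lambda_j^{-a}.
\]
By the Cauchy--Schwarz inequality, the contribution of the annulus $2\lambda_j\le|\xi|\le2\lambda_{j+1}$ to $\int\langle\xi\rangle|\widehat{w_{n'}}|$ is
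\[
\lesssim_{n'}\lambda_{j+1}^{5/2}\lambda_j^{-a}=\lambda_j^{2\alpha-2\delta+\delta/4}\le\lambda_n^{2\alpha-\delta}.
\]
By Lemma~\ref{lem:first}, the ball $|\xi|\le2\lambda_2$ contributes $\lesssim_{n'}\lambda_2^{5/2}\eps^{1/2}\le\lambda_n^{2\alpha-\delta}$. There are $n$ contributions in all, so \eqref{eq:strain} follows.

\smallskip
\textit{Step 3: The inductive step.}
Assume \eqref{eq:claim} up to the index $n$. We apply Proposition~\ref{prop:decay} with $\lambda=\lambda_{n+1}$, $J=J_n$, $J'=J_{n+1}$ and $N=6$. Here $\tau-\tau'\ge\ell_n/2\ge1/\lambda$. Since $\lambda\ge32\lambda_n$, we have $e\le E_n(\lambda_n,J_n)\le\lambda_n^{-a}$. By \eqref{eq:strain}, the first and the last term on the right of \eqref{eq:decay} are $\lesssim_n\lambda_n^{-2a-\delta}$. For the minimum we distinguish two cases.

If $\ell_n\ge\tau_*$, then \eqref{eq:hyp} gives $G\le(2\ell_n)^\beta$. By \eqref{eq:par1},
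\[
G^\nu e^{3-2\nu}\le C\lambda_n^{-2a}\lambda_n^{(2\nu-1)a-(2\alpha-\delta)\beta\nu}\le C\lambda_n^{-2a-\delta}.
\]

If $\ell_n<\tau_*$, then \eqref{eq:hyp} gives $M\le\ell_n^{-m}\le\lambda_n^{2\alpha m}$. By \eqref{eq:par2},
\begin{equation}\label{eq:linear}
M^{1-\frac{2\kappa}3}e^{\frac{2\kappa}3}\le\lambda_n^{-\delta}\qquad\text{whenever }e\le\lambda_n^{-a}.
\end{equation}

In both cases $E_{n+1}(\lambda_{n+1},J_{n+1})^2\le C^{n+1}\lambda_n^{-2a-\delta}$. Since $\log\lambda_n=(1+\delta/10)^{n-2}\log\lambda_2$, we can fix $\lambda_2$ so large that $C^{n+1}\le\lambda_n^{\delta/2}$ for all $n\ge2$. As $2a<5$, we have $\lambda_n^{-2a-\delta/2}\le\lambda_{n+1}^{-2a}$. This proves \eqref{eq:claim}.

\smallskip
\textit{Step 4: Higher regularity.}
Fix an integer $k\ge1$. Let $n$ be so large that $\ell_n<\tau_*$ and $2\cdot16^k\lambda_n\le\lambda_{n+1}$. For $0\le i\le k$ put
\[
J_{n,i}:=(-\tau_*-2^{-i}\ell_n,\tau_*+2^{-i}\ell_n),\qquad e_i:=E_{n+i}(16^i\lambda_n,J_{n,i}).
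\]
Suppose that $i<k$ and $e_i\le\lambda_n^{-a}$. We apply Proposition~\ref{prop:decay} with the index $n+i$, the frequency $16^{i+1}\lambda_n$, the intervals $J_{n,i}$ and $J_{n,i+1}$, and $N\ge2a+k\delta$. By \eqref{eq:strain} and \eqref{eq:linear},
\[
e_{i+1}^2\le C_k^{n+k+1}\big(\lambda_n^{-\delta}e_i^2+\lambda_n^{-2a-k\delta}\big).
\]
For large $n$ we have $2C_k^{n+k+1}\le\lambda_n^{\delta/2}$. Starting from \eqref{eq:claim}, induction on $i$ then gives $e_i^2\le\lambda_n^{-2a-i\delta/2}$ for all $i\le k$.

Let $\zeta\in C_c^\infty(B_1)$. Then $\zeta\Theta=\zeta w_{n+k}$. By \eqref{eq:product} and Lemma~\ref{lem:first}, for all large $n$,
\[
\norm{\Pi_{\lambda_{n+1}}(\zeta\Theta)}_{L^\infty((-\tau_*,\tau_*);H^{-1/2})}\le C_{k,\zeta}\,\lambda_n^{-k\delta/4}.
\]
Also $\zeta\Theta=\zeta w_2\in L^\infty H^{-1/2}$. Since $\lambda_{n+2}\le\lambda_n^2$ and $k$ is arbitrary, $\zeta\Theta\in L^\infty((-\tau_*,\tau_*);H^N)$ for every $N$. As $\bar\theta$ is bounded, the theorem follows.
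\end{proof}

\section{$\eps$-regularity results and proof of Theorem~\ref{thm:ereg}}\label{sec:ereg}

\subsection{A maximal function along the mollified flow}
Let $\theta$ be a weak solution of \eqref{eq:SQG}. The field $u_\rho$ is divergence free and belongs to $L^2_{loc}((0,T);W^{1,\infty})$. Its trajectories $X_\rho(\cdot\,;z)$ are therefore unique, and its flow preserves Lebesgue measure. For $F\ge0$ and $z=(x,t)$ set
\[
\mathcal M_\rho F(z):=\sup_{0<\tau\le\rho^{2\alpha}}\frac1\tau\int_{t-\tau}^{t+\tau}F(X_\rho(t';z),t')\,dt' .
\]
In Lagrangian coordinates this is a truncated Hardy--Littlewood maximal function in the time variable. Let $J_1\subset J_2\subset(0,T)$ be intervals such that $J_2$ contains the closed $\rho^{2\alpha}$-neighbourhood of $J_1$. The one-dimensional weak type inequality and Fubini's theorem give, with an absolute constant $C$,
\begin{equation}\label{eq:weak11}
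\big|\{z\in\R^2\times J_1:\mathcal M_\rho F(z)>\ell\}\big|\le\frac C\ell\int_{J_2}\int_{\R^2}F\,dx\,dt\qquad\text{for all }\ell>0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ereg}}
Let $\theta\in L^p_{loc}((0,T);L^p)$ be a weak solution, where $p>\frac{1+\alpha}\alpha>3$. Let $z=(x,t)$ with $[t-\rho^{2\alpha},t+\rho^{2\alpha}]\subset(0,T)$. Define
\begin{equation}\label{eq:rescale}
\tilde\theta(y,\sigma):=\rho^{-h}\,\theta\big(X_\rho(t+\rho^{2\alpha}\sigma;z)+\rho y,\ t+\rho^{2\alpha}\sigma\big).
\end{equation}
The trajectory is absolutely continuous and $\eta$ is even, so $\tilde\theta$ solves \eqref{eq:centered}. By interpolation it lies in $L^3$, and hence it is a centered solution. Its function $g$ is the restriction of $g_\rho$ to the trajectory. Therefore
\begin{equation}\label{eq:gM}
\int_{-\tau}^\tau g\,d\sigma\le\tau\,\mathcal M_\rho g_\rho(z)\qquad\text{for }0<\tau\le1 .
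\end{equation}
The change of variables in \eqref{eq:rescale} is a homeomorphism which acts on each time slice by a translation and a fixed dilation. It thus preserves regular points. These observations hold for every $\alpha\in(\frac14,\frac12)$.

Now let $\alpha>\frac5{12}$. We take $s$ and $\eps$ from Theorem~\ref{thm:iter} with $\beta=1$ and $m=m_0(p)/2$. The first condition in \eqref{eq:hyp} holds for $\tilde\theta$ if $\tau_*$ is small enough. By \eqref{eq:gM} we conclude that
\begin{equation}\label{eq:slice}
\mathcal M_\rho g_\rho(z)\le\eps\quad\Longrightarrow\quad\text{every point of }B_\rho(x)\times\{t\}\text{ is regular}.
\end{equation}
By Lemma~\ref{lem:g}, condition \eqref{eq:crit} implies $\mathcal M_\rho g_\rho(z)\le\eps$. \qed

\subsection{Bounded solutions}
For bounded solutions we can quantify the duration of the regular neighbourhood.

\begin{corollary}\label{cor:tube}
Let $\alpha\in(\frac14,\frac12)$, $\beta\ge1$, $\beta>\beta_0$ and $1<m<\frac{5-4\alpha}{3-4\alpha}$. There is $s\in(\frac14,\alpha)$ such that, for every $M_\infty>0$, there are $\eps_1,\rho_0>0$ with the following property. Let $\rho\le\rho_0$ and $z=(x,t)$, with $[t-\rho^{2\alpha},t+\rho^{2\alpha}]\subset(0,T)$. Let $\theta$ be a weak solution with $|\theta|\le M_\infty$ on this time interval. If
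\[
\mathcal M_\rho g_\rho(z)\le\eps_1\rho^{h(\beta-1)/m},
\]
then every $(x',t')$ with $|t'-t|<\rho$ and $|x'-X_\rho(t';z)|<\rho$ is regular.
\end{corollary}

\begin{proof}
Choose $p<\infty$ so large that $m<m_0(p)$, and take $s$ and $\eps$ from Theorem~\ref{thm:iter}. On the given time interval $\theta\in L^2\cap L^\infty\subset L^p$. Put
\[
\tau_*:=(8\pi M_\infty)^{-1/m}\rho^{h/m},\qquad\eps_1:=\eps\,(8\pi M_\infty)^{-(\beta-1)/m}.
\]
Since $m>1$, we have $\rho^h\le\tau_*\le\frac12$ for small $\rho$. The function \eqref{eq:rescale} satisfies
\[
\norm{\tilde\theta}_{L^p(B_2\times(-1,1))}\le8\pi M_\infty\rho^{-h}=\tau_*^{-m}.
\]
By \eqref{eq:gM}, $\int_{-\tau}^\tau g\le\eps\tau\tau_*^{\beta-1}\le\eps\tau^\beta$ for $\tau\in[\tau_*,1]$. Theorem~\ref{thm:iter} applies, and the conclusion follows from $\tau_*\rho^{2\alpha}\ge\rho$.
\end{proof}

\section{The singular set and proofs of Theorems~\ref{thm:main} and~\ref{thm:Lp}}\label{sec:dim}

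We denote by $\mathcal N_r(\mathcal S)$ the open Euclidean $r$-neighbourhood of a set $\mathcal S\subset\R^k$. A maximal $2r$-separated subset shows that $\mathcal S$ can be covered by
\begin{equation}\label{eq:cover}
Cr^{-k}|\mathcal N_r(\mathcal S)|\quad\text{balls of radius }2r .
\end{equation}
In particular, $\mathcal S$ is bounded if $|\mathcal N_r(\mathcal S)|<\infty$ for some $r$. Below, $\sum_\rho$ denotes a sum over all sufficiently small dyadic $\rho$.

\begin{lemma}\label{lem:log}
Let $\mathcal S\subset\R^k$ and $c,d>0$. If $\sum_\rho\rho^{d-k}|\mathcal N_{c\rho}(\mathcal S)|<\infty$, then $\mathcal H^d_{\log}(\mathcal S)=0$.
\end{lemma}

\begin{proof}
Let $b_j$ be the term of the series with $\rho=2^{-j}$. The covering \eqref{eq:cover} with $r=c2^{-j}$ has total gauge at most $Cjb_j$. Since $\sum b_j<\infty$, we have $\liminf jb_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
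Fix a closed interval $J\subset(0,T)$ and put $\mathcal S:=\Sing\theta\cap(\R^2\times J)$. Choose closed intervals $J\subset J_1\subset J_2\subset(0,T)$, each containing a neighbourhood of fixed width of the previous one.

\smallskip
\textit{Step 1: Bounds for the mollified velocity.}
The functions $\theta$, $u$ and $u\theta$ belong to $L^\infty(J_2;L^q)$ for all $2\le q<\infty$. Moreover, $\partial_tu=-\Rp\dv(u\theta)-\Lambda^{2\alpha}u$. Hence, for every $\delta>0$ and all $r\le2$,
\begin{equation}\label{eq:ur}
\norm{u_r}_{L^\infty(\R^2\times J_2)}\le C_\delta r^{-\delta},\qquad\norm{\nabla_{x,t}u_r}_{L^\infty(\R^2\times J_2)}\le C_\delta r^{-1-\delta}.
\end{equation}
We always use the Lipschitz representative of $u_r$. By Plancherel's theorem we also have
\begin{equation}\label{eq:urL2}
\norm{u_r-u_{r'}}_{L^2(\R^2\times J_2)}^2\le Cr^{2\alpha}\qquad\text{for }0<r'\le r .
\end{equation}

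\smallskip
\textit{Step 2: Proof of (i).}
Let $\beta$, $m$, $s$ and $\eps_1$ be as in Corollary~\ref{cor:tube}, with $M_\infty$ a bound for $|\theta|$ on $\R^2\times J_2$. Put
\[
\mathcal B_\rho:=\big\{z\in\R^2\times J_1:\mathcal M_\rho g_\rho(z)>\eps_1\rho^{h(\beta-1)/m}\big\},\qquad d:=5-6\alpha+\frac{h(\beta-1)}m .
\]
By \eqref{eq:weak11} and Lemma~\ref{lem:g},
\begin{equation}\label{eq:badsum}
\sum_\rho\rho^{d-3}|\mathcal B_\rho|\le C\int_{J_2}\norm{\theta(t)}_{\dot H^\alpha}^2\,dt<\infty .
\end{equation}

Fix $\delta>0$. Let $z=(x,t)\in\mathcal S$ and let $z'=(x',t')$ satisfy $|z-z'|<\rho^{1+2\delta}$. For small $\rho$, \eqref{eq:ur} gives
\[
|x-X_\rho(t;z')|\le(1+C_\delta\rho^{-\delta})\rho^{1+2\delta}<\rho .
\]
If $z'$ were not in $\mathcal B_\rho$, Corollary~\ref{cor:tube} applied at $z'$ would show that $z$ is regular. Thus $\mathcal N_{\rho^{1+2\delta}}(\mathcal S)\subset\mathcal B_\rho$, and this set has measure at most $C\rho^{3-d}$.

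By \eqref{eq:cover}, the closed set $\mathcal S$ is compact and its upper box-counting dimension is at most $3-\frac{3-d}{1+2\delta}$. Letting $\delta\to0$ gives the bound $d$. If $\alpha>\frac5{12}$, we take $\beta=1$ and obtain $d=5-6\alpha$. If $\alpha\le\frac5{12}$, we let $\beta\downarrow\beta_0$ and $m\uparrow\frac{5-4\alpha}{3-4\alpha}$. Then $d$ tends to
\[
2+3h+\frac{h^2}\alpha-\frac{h(3-4\alpha)}{5-4\alpha}=\Big(2+2h+\frac{h^2}\alpha\Big)+\frac{2h}{5-4\alpha}=\frac1\alpha+\frac{2-4\alpha}{5-4\alpha}.
\]
The Hausdorff bound follows by exhausting $(0,T)$ with countably many intervals $J$.

\smallskip
In the rest of the proof $\alpha>\frac5{12}$, $\beta=1$ and $d=5-6\alpha$. The loss of $\delta$ in Step 2 arose because $u$ need not be bounded. To remove it, we decompose $\mathcal S$ into the sets
\[
\mathcal S_N:=\Big\{z\in\mathcal S:\sup_{j\ge0}|u_{2^{-j}}(z)|\le N\Big\}\quad(N\in\mathbb N),\qquad\mathcal S_\infty:=\mathcal S\setminus\bigcup_N\mathcal S_N .
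\]

\smallskip
\textit{Step 3: The set $\mathcal S_\infty$ has Hausdorff dimension at most $3-2\alpha$.}
Fix a small $\delta>0$. Each point of $\mathcal S_\infty$ belongs to
\[
\mathcal A_r:=\{z\in\R^2\times J:|u_r(z)-u_{2r}(z)|>r^\delta\}
\]
for infinitely many dyadic $r\le1$. By \eqref{eq:ur}, there is $c>0$ such that $|u_r-u_{2r}|>r^\delta/2$ on $\mathcal N_{cr^{1+2\delta}}(\mathcal A_r)$. By \eqref{eq:urL2}, this neighbourhood has measure at most $Cr^{2\alpha-2\delta}$. We cover each $\mathcal A_r$ as in \eqref{eq:cover} and sum over small dyadic $r$. This gives
\[
\dim_{\mathcal H}\mathcal S_\infty\le3-\frac{2\alpha-2\delta}{1+2\delta}.
\]
Now let $\delta\to0$. Since $3-2\alpha<5-6\alpha$, it follows that $\mathcal H^d_{\log}(\mathcal S_\infty)=0$.

\smallskip
\textit{Step 4: Proof of (ii).}
Fix $N$, and choose $\delta\in(0,1)$ with $2\alpha(1-\delta)>3-d=6\alpha-2$. For small dyadic $\rho$, let $r=r(\rho)$ be the dyadic number in $[\rho^{1-\delta},2\rho^{1-\delta})$. Put
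\[
\mathcal B'_\rho:=\big\{z\in\R^2\times J_1:\mathcal M_\rho\big(|u_\rho-u_r|^2\big)(z)>1\big\}.
\]
By \eqref{eq:weak11} and \eqref{eq:urL2}, $|\mathcal B'_\rho|\le C\rho^{2\alpha(1-\delta)}$. Hence $\sum_\rho\rho^{d-3}|\mathcal B'_\rho|<\infty$. We claim that, for small $\rho$,
\begin{equation}\label{eq:incl}
\mathcal N_{\rho/(N+3)}(\mathcal S_N)\subset\mathcal B_\rho\cup\mathcal B'_\rho .
\end{equation}

Let $z=(x,t)\in\mathcal S_N$, and let $z'=(x',t')\notin\mathcal B'_\rho$ satisfy $|z-z'|<\rho/(N+3)$. We use \eqref{eq:ur} with $\delta/4$ in place of $\delta$. Between the times $t'$ and $t$, the graph of $X_\rho(\cdot\,;z')$ stays within distance $C\rho^{1-\delta/4}$ of $z$. The Lipschitz constant of $u_r$ is at most $C\rho^{-1+3\delta/4}$. For small $\rho$ we therefore have $|u_r|\le N+1$ along this part of the trajectory.

Since $z'\notin\mathcal B'_\rho$, the Cauchy--Schwarz inequality shows that the time integral of $|u_\rho-u_r|$ along the same part is at most $|t-t'|$. Hence
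\[
|x-X_\rho(t;z')|\le|x-x'|+(N+2)|t-t'|<\rho .
\]
As $z$ is singular, Corollary~\ref{cor:tube} forces $z'\in\mathcal B_\rho$. This proves \eqref{eq:incl}.

By \eqref{eq:badsum}, \eqref{eq:incl} and Lemma~\ref{lem:log}, $\mathcal H^d_{\log}(\mathcal S_N)=0$ for every $N$. Together with Step 3 this gives $\mathcal H^d_{\log}(\mathcal S)=0$. Statement (ii) follows by exhausting $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $\Sigma_t:=\{x:(x,t)\in\Sing\theta\}$, and fix a compact interval $J\subset(0,T)$. By \eqref{eq:slice}, for small $\rho$ and $t\in J$, every $x\in\mathcal N_\rho(\Sigma_t)$ satisfies $\mathcal M_\rho g_\rho(x,t)>\eps$. Hence \eqref{eq:weak11} and Lemma~\ref{lem:g} give
\[
\int_J\sum_\rho\rho^{2-6\alpha}|\mathcal N_\rho(\Sigma_t)|\,dt<\infty .
\]
The sum is therefore finite for almost every $t\in J$. For such $t$, the closed set $\Sigma_t$ is compact by \eqref{eq:cover}. Lemma~\ref{lem:log} with $k=2$ and $d=4-6\alpha$ gives $\mathcal H^{4-6\alpha}_{\log}(\Sigma_t)=0$. Since $4-6\alpha<2$, Fubini's theorem shows that $\Sing\theta$ has Lebesgue measure zero.
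\end{proof}

\end{document}
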